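# All or Nothing: When Is Capacity with Imperfect Feedback Computable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite state channels (FSCs) whose state is an ergodic Markov chain that the input cannot influence, when the output returns to the encoder over an imperfect link used at a cost. With quantized feedback, the capacity of these channels is known to be a limit of normalized directed information. We prove that this limit is computable if and only if the quantizer is constant or one-to-one. For every other quantizer, even one that returns a single bit, no algorithm distinguishes capacity at most $\epsilon$ from capacity at least $\log K-\epsilon$, where $K$ is the size of the largest cell.

This is a special case of a classification of all discrete memoryless feedback links. Capacity is uncomputable exactly when the link has positive zero-error capacity and satisfies an explicit linear dependence condition. The same links are exactly those for which the strong converse can fail. For all other links, and for every positive feedback budget, we give computable upper and lower bounds that converge to the capacity. The bounds also converge when the decoder decides what to feed back, or codes over a noisy backward link. Finally, we give channels with i.i.d. states for which it is undecidable whether quantized feedback is worthless or as good as perfect feedback.

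## I. Introduction

Feedback leaves the capacity of a memoryless channel unchanged [1], but it can increase the capacity of a channel with memory. Without feedback, the capacity of an indecomposable FSC was found by Blackwell, Breiman and Thomasian [2] and by Gallager [3], whose upper and lower bounds determine it to any accuracy. With feedback, the relevant quantity is the directed information of Massey [4], developed by Kramer [5] and by Tatikonda and Mitter [6].

For stationary indecomposable FSCs without intersymbol interference (ISI), and feedback $Z_i=g(Y_i)$, Permuter, Weissman and Goldsmith [7] proved that

$$
C=\lim_{N\to\infty}\frac1N\max_{Q(x^N\|z^{N-1})}I(X^N\to Y^N). \tag{1}
$$

Asnani, Permuter and Weissman [8] extended (1) to systems in which the encoder or the decoder decides, under a cost constraint, what is fed back.

Much work has gone into evaluating such limits. Dynamic programming [9] and graph-based bounds [10] have given the feedback capacity of several unifilar channels. Naiss and Permuter [11] extended the Blahut–Arimoto algorithm to directed information. For channels without ISI, Huang, Kavčić and Ma [12] gave nested upper bounds with perfect feedback or none. Li and Elia [13] gave bounds for noisy feedback. With costly feedback, the bounds of [8] were shown to converge for one two-state example.

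There are also negative results. Elkouss and Pérez-García [14] showed that the capacity of an FSC without feedback cannot be approximated. The input of their channels steers the state and can freeze it forever, and they point to this long memory as the source of the difficulty. The results of [15], [16] take the channel parameters to be computable reals and use discontinuities at decomposable channels. Approximating feedback capacity was shown to be PSPACE-hard in [17], and an exact threshold problem is studied in [18]. These works do not settle whether (1) can be evaluated on the class for which it was proved.

In this paper we answer that question for every discrete memoryless feedback link and every positive budget. For quantizers the answer is all or nothing: capacity is computable when the link returns the whole output or none of it, and is uncomputable in every case in between. The answer changes when the decoder holds the switch, and capacity is then always computable.

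For the negative result, we let the encoder carry the memory that the channel lacks. The channel feeds back the state of a probabilistic automaton in encrypted form, and the encoder must hand it in again. The encoder can neither read this state nor alter it to its advantage, and it cannot find out whether its data are getting through. The use of automata follows [14], [19]. The encryption is related to frameproof codes [20] and manipulation detection codes [21].

For the positive result, we show that the terminals can lock on to a strategy designed for the best initial state. Dabora and Goldsmith [22] used feedback for this purpose when the state is a function of recent inputs and outputs. Here the state is hidden. Our finite-memory encoder tracks sets of possible states, an idea used for partially observed control in [23]. Ergodicity conditions for computability in that setting appear in [24]. For decoder actions we use the merging argument of Blackwell and Dubins [25].

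Section II gives the model and Section III the main results. Section IV develops the bounds, and Section V shows when the upper bound is achievable. Section VI proves uncomputability. Section VII treats decoder actions, and Section VIII gives the example with i.i.d. states. Section IX concludes.

## II. Channel Model and Problem Formulation

All alphabets are finite and logarithms are to base 2. We write $X_a^b=(X_a,\dots,X_b)$ and $X^b=X_1^b$. The binary entropy function is $h_2$. An FSC is a law $P(y_i,s_i|x_i,s_{i-1})$, and

$$
P(y^n\|x^n,s_0)=\sum_{s_1^n}\prod_{i=1}^nP(y_i,s_i|x_i,s_{i-1}).
$$

**Definition 1.** A *Markov channel* is an FSC for which $\sum_yP(y,s'|x,s)=P(s'|s)$ does not depend on $x$, the chain $P(s'|s)$ is irreducible and aperiodic, and $S_0$ has the stationary law $\pi$.

These are the stationary indecomposable FSCs without ISI of [7], [8], with states of probability zero deleted. Neither terminal observes the state. The system has the following parts.

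- *Feedback link:* a rational stochastic matrix $F(z|y)$ from $\mathcal Y$ to $\mathcal Z$. We put $\mathcal Y_z=\{y:F(z|y)>0\}$ and assume that these sets are nonempty. A *quantizer* is a deterministic link $z=g(y)$, and its *cells* are the sets $\mathcal Y_z$.
- *Encoder:* chooses the input $X_i$ and an action $A_i\in\{0,1\}$ from the message $M$ and $Z^{i-1}$. The cost of the action is $\Lambda(A_i)=A_i$.
- *Switch:* if $A_i=1$, then $Z_i$ is drawn from $F(\cdot|Y_i)$. Otherwise $Z_i=*$.
- *Decoder:* estimates $M$ from $Y^N$.

We also consider *decoder actions*. In that case the decoder chooses $A_i\in\mathcal A$ from $Y^i$, and $Z_i$ is drawn from a rational law $F(\cdot|A_i,Y_i)$. The cost $\Lambda\ge0$ is rational and vanishes for some action. The proofs are unchanged if $A_i$ may depend only on $Y^{i-1}$.

Write $\Lambda_a^b=\sum_{i=a}^b\Lambda(A_i)$. The capacity $C(\Gamma)$ is the supremum of the rates of codes with vanishing error probability and $\mathsf E\Lambda_1^N\le N\Gamma$. With encoder actions, $C(1)$ is the capacity with the link always on. The *strong converse* holds if the probability of correct decoding tends to zero at all rates above $C(1)$.

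**Definition 2.** For a given link and budget, capacity is *computable* if some algorithm, given a Markov channel with rational transition probabilities and a rational $\epsilon>0$, returns $C(\Gamma)$ to within $\epsilon$.

**Definition 3.** A link is *separating* if there are two outputs that lie in no common set $\mathcal Y_z$. It is *concealing* if there are a symbol $z^*$ and a nonzero function $\Delta:\mathcal Y\to\mathbb R$, vanishing outside $\mathcal Y_{z^*}$, such that

$$
\sum_y\Delta(y)F(z|y)=0\qquad\text{for every } z \text{ with }\mathcal Y_z\subseteq\mathcal Y_{z^*}. \tag{2}
$$

A link is separating exactly when its zero-error capacity is positive. Whether it is concealing is decided by $|\mathcal Z|$ rank computations.

## III. Main Results

An *encoder tree* $u=(u_1,u_2,\dots)$ specifies at level $i$ the encoder's choice for every value of $z^{i-1}$. A *decoder tree* $w$ specifies the decoder's actions in the same way, and is trivial when the encoder takes the actions. A *strategy* $\sigma$ is a joint law of trees $(U,W)$, drawn independently of the channel.

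For $\lambda\ge0$ define

$$
J_n(\sigma,s)=I(U^n;Y^n|W^n)-\lambda\,\mathsf E\Lambda_1^n,\qquad V_n(\lambda)=\max_{\sigma,s}J_n(\sigma,s),
$$

where the channel starts in state $s$. We write $J_n(\sigma,\pi)$ for the same expression when the initial state has law $\pi$ and is not observed. Our upper bound is

$$
\overline C(\Gamma)=\inf_{n\ge1,\ \lambda\ge0}\left[\frac{V_n(\lambda)+\log|\mathcal S|}{n}+\lambda\Gamma\right]. \tag{3}
$$

**Theorem 1 (Classification).** *Let the encoder take the actions. For every link $F$ and every rational $\Gamma\in(0,1]$, the following are equivalent.*

1. *$F$ is not both separating and concealing.*
2. *$C(\Gamma)=\overline C(\Gamma)$ for every Markov channel.*
3. *Capacity is computable.*
4. *With the link always on, the strong converse holds for every Markov channel.*

A quantizer is separating unless it is constant, and concealing unless it is one-to-one. This gives the following.

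**Corollary 1.** *The limit (1), and its version in [8] in which the encoder requests $g(Y_i)$ for a fraction $\Gamma>0$ of the time, are computable if and only if $g$ is constant or one-to-one.*

When computability fails, even a crude approximation is impossible.

**Theorem 2 (Inapproximability).** *Let $F$ be separating and concealing, let $\Gamma\in(0,1]$, and let $0<\epsilon<1/2$.*

1. *There are $\theta>0$ and a family of rational Markov channels, with alphabets of bounded size, each of which satisfies $C(\Gamma)\ge\theta$ or $C(1)\le\epsilon\theta$. No algorithm decides which.*
2. *If $F$ is a quantizer whose largest cell has $K$ elements, the same holds with the alternatives $C(\Gamma)\ge\log K-\epsilon$ and $C(1)\le\epsilon$. This remains true if the decoder is given the state sequence.*

**Theorem 3 (Decoder actions).** *Let the decoder take the actions. Suppose there are actions $a_0,a_1$ and a function $\varphi$ with*

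$$
\max_y\mathsf E[\varphi(Z)|a_0,y]<\min_y\mathsf E[\varphi(Z)|a_1,y]. \tag{4}
$$

*Then $C(\Gamma)=\overline C(\Gamma)$ for every Markov channel and every rational $\Gamma>0$, and capacity is computable.*

Condition (4) holds when the decoder operates the switch of any link, with $\varphi(z)=\mathbf 1\{z\ne*\}$. It also holds when the decoder codes over a memoryless backward channel of positive capacity.

**Note 1.** Theorem 1 gives the following for some noisy links.

| Link | Reason | Capacity |
|---|---|---|
| Symmetric errors or erasures, at any positive level | not separating | computable |
| One output bit returned exactly, a second flipped with probability $p\ne1/2$ | not concealing | computable |
| $Z=Y$ or $Y+1$ modulo $q$, equally likely, $q\ge4$ | separating and concealing | uncomputable |

The last matrix is invertible for odd $q$, so the rank of $F$ alone does not decide the question.

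## IV. Properties of the Bounds

This section applies to both kinds of actions. Define

$$
v(\lambda)=\sup_{n,\sigma}\frac{J_n(\sigma,\pi)}n,\qquad \bar v(\lambda)=\inf_n\frac{V_n(\lambda)+\log|\mathcal S|}n .
$$

We omit $\lambda$ when it is fixed. We often build trees from random seeds $(\tilde U,\tilde W)$, with $W$ a function of $\tilde W$ alone. Since conditioning reduces entropy,

$$
I(U^n;Y^n|W^n)\ge I(\tilde U;Y^n|\tilde W). \tag{5}
$$

### A. The lower and upper bounds

**Lemma 1.** *The sequence $\max_\sigma J_n(\sigma,\pi)$ is superadditive. For $\Gamma>0$, with $S_0\sim\pi$,*

$$
C(\Gamma)=\sup_{n,\sigma:\ \mathsf E\Lambda_1^n<n\Gamma}\frac1nI(U^n;Y^n|W^n)=\inf_{\lambda\ge0}\,[v(\lambda)+\lambda\Gamma]. \tag{6}
$$

The proof is a standard coding argument and is given in Appendix A.

For a joint law $\mu$ of $(U,W,S_0)$, put

$$
\mathcal J_k(\mu)=\sum_s\mu(s)J_k(\mu(\cdot|s),s)
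=H(Y^k|W^k,S_0)-H(Y^k|U^k,W^k,S_0)-\lambda\mathsf E\Lambda_1^k .
$$

The first term on the right is concave in $\mu$ and the others are linear. Thus $\mathcal J_k$ is concave. It is also weakly continuous and at most $V_k$.

After a strategy has run for $t$ slots, let $U'$ and $W'$ be the subtrees rooted at $Z^t$ and $Y^t$. Let $\mu_t$ be the law of $(U',W',S_t)$.

**Lemma 2.** *For any strategy, any initial law and $N\ge t+k$,*

$$
I(U^N;Y_{t+1}^{t+k}|W^N,Y^t)-\lambda\mathsf E\Lambda_{t+1}^{t+k}\le\mathcal J_k(\mu_t)+\log|\mathcal S| .
$$

*This also holds after conditioning on an event determined by $(U^t,W^t,Y^t,Z^t,S_t)$.*

*Proof.* With $\mathbf Y=Y_{t+1}^{t+k}$,

$$
\begin{aligned}
I(U^N;\mathbf Y|W^N,Y^t)&\overset{(a)}\le H(\mathbf Y|W'^k)-H(\mathbf Y|U^N,W^N,Y^t,Z^t,S_t)\\
&\overset{(b)}\le\log|\mathcal S|+H(\mathbf Y|W'^k,S_t)-H(\mathbf Y|U'^k,W'^k,S_t),
\end{aligned}
$$

where

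- (a) holds because conditioning reduces entropy and $W'^k$ is a function of $(W^N,Y^t)$;
- (b) holds because $H(S_t)\le\log|\mathcal S|$, and because the block depends on the trees and the past only through $(U'^k,W'^k,S_t)$.

The cost terms on the two sides are equal. Conditioning on the event affects neither step. ∎

Lemma 2 gives $V_{t+k}\le V_t+V_k+\log|\mathcal S|$, so $V_n/n\to\bar v$ by subadditivity. With $t=0$ it gives $J_n(\sigma,\pi)\le V_n+\log|\mathcal S|$. By Lemma 1, therefore, $v\le\bar v$ and $C\le\overline C$. Moreover, $C=\overline C$ if $v(\lambda)=\bar v(\lambda)$ for all $\lambda$.

The equality $C=\overline C$ yields an algorithm. Enumerate $n$ and rational laws of $(U^n,W^n)$ in (6). In parallel, enumerate $n$ and rational $\lambda$ in (3). Each $V_n(\lambda)$ is the maximum of an explicit continuous function on a simplex, and can be approximated from above. Stop when the two bounds are within $\epsilon$. This proves $2\Rightarrow3$ in Theorem 1.

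### B. Optimal strategies

Call $\sigma$ *optimal from $s$* if $J_k(\sigma,s)/k\to\bar v$.

**Lemma 3.** *Some strategy is optimal from some state.*

*Proof.* Run a strategy and an initial state that attain $V_N$, and let $\bar\mu_N=\frac1N\sum_{t<N}\mu_t$. Fix $k$. Cut the $N$ slots into blocks of length $k$ and apply Lemma 2 to each full block. Averaging over the $k$ possible offsets and using concavity gives

$$
\frac{V_N}N\le\frac{\mathcal J_k(\bar\mu_N)+\log|\mathcal S|}k+O_k(1/N).
$$

Trees form a countable product of finite sets, so a subsequence of $\bar\mu_N$ converges weakly to some $\mu$. Then $\mathcal J_k(\mu)\ge k\bar v-\log|\mathcal S|$ for every $k$. Each term $J_k(\mu(\cdot|s),s)$ is at most $V_k=k\bar v+o(k)$. Hence $\mu(\cdot|s)$ is optimal from $s$ whenever $\mu(s)>0$. ∎

A *history* $h$ is a value of $(U^n,W^n,Y^n)$ or of $(U^n,W^n,Y^n,Z^n,S_n)$. Put

$$
J_k[h]=I(U^{n+k};Y_{n+1}^{n+k}|W^{n+k},h)-\lambda\mathsf E[\Lambda_{n+1}^{n+k}|h].
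$$

**Lemma 4.** *Let $\sigma$ be optimal from $s$, and run it from $s$. Every history of positive probability satisfies $J_k[h]/k\to\bar v$.*

*Proof.* There are finitely many histories of a given length and kind. Conditioning on them gives

$$
J_{n+k}(\sigma,s)\le O_n(1)+\sum_h\Pr(h)J_k[h].
$$

The left side is $k\bar v+o(k)$. By Lemma 2, every $J_k[h]$ is at most $k\bar v+o(k)$. So none of them can fall short by a positive multiple of $k$ infinitely often. ∎

## V. Achievability

In this section the encoder takes the actions. We prove $v=\bar v$ when the link is not separating or not concealing, which is $1\Rightarrow2$ in Theorem 1. The strong converse above $\overline C(1)$ holds for every link (Appendix B), so $1\Rightarrow4$ follows as well. Fix $\lambda\ge0$ and $\epsilon>0$.

### A. An encoder with finite memory

Call a nonempty set $T\subseteq\mathcal S$ *good* if one strategy $\sigma_T$ is optimal from every $s\in T$. By Lemma 3 there is a good set $T_0$.

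For a tree $u$ of depth $n$, let $\Phi(T,u,z^n)$ be the set of states $s'$ such that $(Z^n,S_n)=(z^n,s')$ is possible when $u$ is played from some state in $T$.

Suppose that $T$ is good, $\sigma_T(u)>0$ and $\Phi(T,u,z^n)$ is nonempty. Then $\Phi(T,u,z^n)$ is good. Indeed, let $\sigma'$ be the law under $\sigma_T$, given $U^n=u$, of the subtree at $z^n$. Each $s'\in\Phi(T,u,z^n)$ belongs to a history $h=(u,y^n,z^n,s')$ that is possible from some $s\in T$. For this history $J_k[h]=J_k(\sigma',s')$, so Lemma 4 shows that $\sigma'$ is optimal from $s'$.

Now choose $n$ so large that

- all $n$-step state transition probabilities are at least some $p>0$;
- $J_n(\sigma_T,s)\ge n(\bar v-\epsilon)$ for every good $T$ and every $s\in T$;
- $|\mathcal S|+\log|\mathcal S|\le n\epsilon$.

The encoder stores a good set $T$. In an *ordinary block*, it draws a fresh tree $u$ of depth $n$ from $\sigma_T$ and plays it. It then replaces $T$ by $\Phi(T,u,z^n)$, or by $T_0$ if that set is empty.

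The pair $\xi=(T,S)$ at block boundaries is a finite Markov chain. The set $\mathcal L=\{(T,s):s\in T\}$ is closed for this chain. Define the *gain* $\gamma(T,s)=J_n(\sigma_T,s)$. Call a recurrent class *profitable* if its stationary mean gain is at least $n(\bar v-3\epsilon)$. Every recurrent class in $\mathcal L$ is profitable.

**Lemma 5.** *Suppose that for every $\zeta>0$ the encoder can, in a fixed number of slots, bring $\xi$ into a profitable class with probability at least $1-\zeta$. Then $v\ge\bar v-4\epsilon$.*

*Proof.* Follow the initial phase by $k$ ordinary blocks, for a total length $N$. Let block $j$ start from $\xi_j$ and have outputs $\mathbf Y_j$. Let its seed $\tilde U_j$ consist of one independent draw from each $\sigma_T$. The seeds are independent, so by (5),

$$
I(U^N;Y^N)\ge\sum_jI(\tilde U_j;\mathbf Y_j)\ge\sum_j\big[I(\tilde U_j;\mathbf Y_j|\xi_j)-H(\xi_j)\big].
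$$

Since $\tilde U_j$ is independent of $\xi_j$ and $H(\xi_j)\le n\epsilon$, the resulting strategy $\sigma$ satisfies

$$
J_N(\sigma,\pi)\ge\sum_{j=1}^k\big[\mathsf E\gamma(\xi_j)-n\epsilon\big]-O(1).
$$

Let $k\to\infty$ and then $\zeta\to0$. The gain is bounded, so the claim follows. ∎

It remains to verify the hypothesis of Lemma 5 in the two cases.

### B. Links that are not separating

Take any $(T,s')$, any $s\in T$, and any $u$ with $\sigma_T(u)>0$. There are possible state paths of length $n$ from $s$ and from $s'$ that end in the same state $s''$.

We construct a feedback sequence that is possible along both paths. Given a common $z^{i-1}$, the tree prescribes the same input and action on both. Choose a possible output on each path. If the link is on, choose $z_i$ possible for both outputs, which we can do because the link is not separating. If it is off, take $z_i=*$.

The path from $s$ shows that $s''\in\Phi(T,u,z^n)$. The path from $s'$ then shows that the chain moves from $(T,s')$ into $\mathcal L$ with positive probability. Hence all recurrent classes lie in $\mathcal L$, and it suffices to run enough ordinary blocks.

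### C. Links that are not concealing

Here the encoder must test which class it is in, without leaving that class.

Put $\mathcal Y_*=\mathcal Y$ and $F(*|y)=1$. In a *test block* the link is always on. On receiving $z'$, the encoder proceeds as in an ordinary block, but as if it had received a symbol $z$ drawn as follows.

- If the tree prescribes that the link be off, then $z=*$.
- Otherwise $z=z'$ with probability $1-\eta$. With probability $\eta>0$, the symbol $z$ is uniform among those in $\mathcal Z$ with $\mathcal Y_z\supseteq\mathcal Y_{z'}$.

Write $G(z|z')$ for these probabilities, with $G(*|z')=1$. Then $G(z|z')>0$ exactly when $\mathcal Y_{z'}\subseteq\mathcal Y_z$. The possible pairs $(y,z)$ are therefore the same as in an ordinary block. So test blocks and ordinary blocks have the same possible transitions of $\xi$, and the same recurrent classes.

The *record* of a test block is $(T,u,z'^n,z^n)$. The encoder knows it.

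**Lemma 6.** *If two laws of $\xi$ give the same law of the record, their mean gains differ by at most $\log|\mathcal S|$.*

*Proof.* Because the link is not concealing, for each $z\in\mathcal Z$ the functions $F(z'|\cdot)$ with $\mathcal Y_{z'}\subseteq\mathcal Y_z$ span all functions supported on $\mathcal Y_z$. The sets $\mathcal Y_z$ cover $\mathcal Y$, so the same is true for $z=*$. Hence there are real coefficients $\psi_{y,z}(z')$ with

$$
\sum_{z'}\psi_{y,z}(z')\,G(z|z')F(z'|y')=F(z|y)\mathbf 1\{y'=y\}\qquad\text{for all }y'.
$$

Given $\xi=(T,s)$, a record consistent with the actions of $u$ has probability

$$
\sigma_T(u)\sum_{y'^n}P(y'^n\|x^n,s)\prod_iF(z_i'|y_i')G(z_i|z_i').
$$

Here $x^n$ is determined by $(u,z^n)$ and does not depend on $z'^n$. Multiply by $\prod_i\psi_{y_i,z_i}(z_i')$ and sum over $z'^n$. The result is

$$
\sigma_T(u)P(y^n\|x^n,s)\prod_iF(z_i|y_i),
$$

which is the probability of $(u,y^n,z^n)$ in an ordinary block.

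This linear operation does not depend on $s$. So the law of the record determines the law of $(T,U^n,Y^n,Z^n)$ in an ordinary block, and with it the number $I(U^n;Y^n|T)-\lambda\mathsf E\Lambda_1^n$. Since $U^n$ is independent of the starting state given $T$, the mean gain exceeds this number by an amount between $0$ and $\log|\mathcal S|$. ∎

As $\eta\to0$, the stationary law of each recurrent class under test blocks tends to its stationary law under ordinary blocks. Fix $\eta$ so that the two mean gains differ by at most $n\epsilon$ in every class.

Each recurrent class has a stationary law of the record under test blocks. Call such a law *acceptable* if it belongs to some class in $\mathcal L$. By Lemma 6, every class with an acceptable law is profitable.

A *trial* consists of idling for $n$ slots, setting $T=T_0$, and running $b$ test blocks. The encoder accepts if the stationary record law nearest to the empirical one is acceptable. There are finitely many such laws, so the ergodic theorem gives two facts as $b\to\infty$, uniformly in the past.

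- The probability of accepting outside a profitable class tends to zero.
- The probability of accepting is eventually at least $p/2$, because $\xi\in\mathcal L$ after idling with probability at least $p$.

Choose $r$ with $(1-p/2)^r\le\zeta/2$. Then choose $b$ so that a false acceptance has probability at most $\zeta/(2r)$. Run at most $r$ trials, and fill the time after the first acceptance with ordinary blocks. This verifies the hypothesis of Lemma 5.

Since $\epsilon$ was arbitrary, $v=\bar v$ in both cases. ∎

## VI. Converse

Let $F$ be separating and concealing. We prove Theorem 2, which gives $3\Rightarrow1$ in Theorem 1, and then we prove $4\Rightarrow1$.

### A. Probabilistic automata

An automaton has a finite state set $\mathcal Q$, a rational stochastic matrix $\Pi_\alpha$ for each letter $\alpha$, a rational initial law $\nu^\circ$, and an accepting set $\mathcal Q_+$. For a nonnegative row vector $\nu$ on $\mathcal Q$, let

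$$
\operatorname{val}(\nu)=\sup_{k\ge0,\ \alpha_1,\dots,\alpha_k}(\nu\Pi_{\alpha_1}\cdots\Pi_{\alpha_k})(\mathcal Q_+).
$$

This function is monotone and convex. It is at most the total mass of $\nu$, and $\operatorname{val}(\nu\Pi_\alpha)\le\operatorname{val}(\nu)$. The *value* of the automaton is $\operatorname{val}(\nu^\circ)$.

**Lemma 7** ([14, Lemma 1], based on [19])**.** *There is a family of automata with 5 letters and 62 states, each of value $1$ or of value at most $1/2$, for which no algorithm decides which case holds.*

Running $j$ independent copies on the same word, and accepting when all accept, raises the value to the power $j$. So $1/2$ may be replaced by any $\delta>0$, with $|\mathcal Q|$ depending only on $\delta$.

We adjoin a dead state $\bot\notin\mathcal Q$, which the original letters leave fixed. We also adjoin two letters. The letter *hold* fixes every state. The letter *reset* draws a new state from $\nu^\circ$, even from $\bot$.

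### B. The channel

Fix outputs $y_0,y_1$ that lie in no common $\mathcal Y_z$. Take $z^*$ and $\Delta$ as in (2), with $\Delta$ rational and $|\Delta|\le1/6$. Put $\mathcal Y^*=\mathcal Y_{z^*}$, and call $z$ *safe* if $\mathcal Y_z\subseteq\mathcal Y^*$.

Let $\beta$ be a rational law on $\mathcal Y$ that is positive everywhere, and constant and sufficiently small on $\mathcal Y^*$. If $\Theta\sim\beta$ is sent over the link and $z$ is received, then

$$
\mathsf E[\Delta(\Theta)|z]=0\ \text{ for safe }z,\qquad\Pr(\Theta\in\mathcal Y^*|z)\le\tfrac12\ \text{ for unsafe }z. \tag{7}
$$

Fix $\delta<\min(\Gamma,1/4)$ and an automaton. Put

$$
m=\lceil|\mathcal Q|/\delta\rceil,\qquad L=\lceil(m+4)/\delta\rceil,\qquad\ell=L+m+3.
$$

Time is divided into frames. The noise $\Xi_t$ of frame $t$ is i.i.d. across frames and has the following independent components.

- A uniform injection $\tau_t:\mathcal Q\to\{1,\dots,m\}$. We put $\tau_t(\bot)=0$.
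- A uniform pad $p_t\in\{0,1\}^m$.
- A table $\rho_t$ in which $\rho_t(\alpha,q)$ is a random successor of $q$ under $\alpha$. The entry for *reset* is a single draw, common to all $q$.
- A challenge $\Theta_t\sim\beta$, and fair bits $r_t$ and $c_t$.

A *key* $\kappa\in\{0,1\}^m$ decodes to $D_t(\kappa)=q\in\mathcal Q$ if $\kappa\oplus p_t$ is the unit vector with its one in position $\tau_t(q)$. Otherwise $D_t(\kappa)=\bot$. We say that $\kappa$ *passes* in frame $t$ if $D_t(\kappa)\in\mathcal Q_+$.

A *receipt* $\omega\in\{0,1,\star\}$ is *valid* for frame $t$ if $\omega=r_t$, or if $\omega=\star$ and $\Theta_t\in\mathcal Y^*$.

A channel input is a tuple $(\alpha,\kappa,\omega,x)$ with $x\in\{-1,0,1\}$. It may change from slot to slot. Frame $t$ consists of the following slots, in order.

1. A *start slot*, with output $y_1$.
2. *Key slots* $j=1,\dots,m$. Let $q=D_{t-1}(\kappa)$ if $\omega$ is valid for frame $t-1$, and $q=\bot$ otherwise. Let $q_j'=\rho_t(\alpha,q)$. The output is $y_b$ with $b=p_{t,j}\oplus\mathbf 1\{\tau_t(q_j')=j\}$.
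3. A *challenge slot*, with output $\Theta_t$.
4. A *data slot*, with output $y_b$. If $x=0$, then $b=r_t$. Otherwise $b=1$ with probability $\frac12+x\Delta(\Theta_t)\mathbf 1\{\kappa\text{ passes}\}$.
5. $L+c_t$ *padding slots*, with output $y_0$.

The state before a slot consists of its position in the frame and $(\Xi_{t-1},\Xi_t)$, restricted to values of positive probability. This chain is irreducible and does not depend on the input. A start state with $\Xi_{t-1}=\Xi_t$ and $c_t=0$ can recur after $\ell$ slots and after $3\ell+1$ slots, so the chain is aperiodic.

We thus have a rational Markov channel, computable from the automaton, with alphabet sizes bounded in terms of $\delta$ and $F$. Let $B_t\in\{0,1\}^m$ be the bits produced in the key slots of frame $t$.

### C. Automata of value one

The encoder reads a feedback symbol $z$ as 1 if $F(z|y_1)>0$, and as 0 otherwise. It then reads $y_b$ as $b$ without error. Since $L\ge m+2$, a 1 preceded by $L$ zeros occurs exactly at start slots.

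The encoder keeps the link on until it sees this pattern, which takes at most $2\ell+2$ slots. From then on it needs the link in at most $m+4$ slots per frame: the key, challenge and data slots, and at most two slots to find the next start. Its cost per slot is asymptotically at most $\delta<\Gamma$.

Take a word that is accepted with probability $a$. In successive frames the encoder uses *reset*, then the letters of the word, and then *hold* forever. In every key slot of frame $t$ it uses the same letter and the key $B_{t-1}$. In the data slot it uses the key $B_t$ and acts as follows.

- If the feedback from the challenge slot is safe, it sends a sign $x=\pm1$ and uses the receipt $\star$ in the next frame.
- Otherwise it sends $x=0$, reads $r_t$, and uses the receipt $r_t$.

All these receipts are valid. Hence $D_t(B_t)$ follows the automaton, and with probability $a$ it is accepting from some frame on.

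Assign an independent uniform sign $x_i$ to every slot $i$, to be used if needed. In a late data slot,

$$
\Pr(b=1|x_i,\Theta=y)=\tfrac12+a\,x_i\Delta(y)\Pr(z\text{ safe}|y).
$$

Let $\iota$ be the value of $I(x_i;\Theta,b)$ at $a=1$. It does not depend on $\delta$ or on the automaton. It is positive, because the safe symbol $z^*$ is possible for every $y\in\mathcal Y^*$.

The outputs reveal which late slots are data slots, and these have density $1/(\ell+\frac12)$. Use $I(x^N;Y^N)\ge\sum_iI(x_i;Y^N)$, together with (5) and (6), and let $a\to1$. This gives

$$
C(\Gamma)\ge\theta:=\frac{\iota}{2\ell}. \tag{8}
$$

### D. Automata of value at most $\delta$

Consider any code. We may assume that the link is always on and that both terminals know all frame boundaries.

Let frame 1 contain the first channel use. Extend the code back to the start of frame 0, using the letter *reset* and ignoring the feedback in the added slots. This does not change the later outputs, because there is no ISI.

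Let $\mathcal O_t$ be everything the encoder knows at the end of the key slots of frame $t$. For $d\in\{0,1\}^m$ and $q\in\mathcal Q$, put

$$
Q_t(d)=D_t(B_t\oplus d),\qquad\nu_{t,d}(q)=\Pr(Q_t(d)=q\,|\,\mathcal O_t).
$$

The offset $d$ describes how the encoder alters the key it was given.

**Lemma 8.** *For all $t\ge0$ and all $d$, $\operatorname{val}(\nu_{t,d})\le\delta$ almost surely.*

*Proof.* We use induction on $t$. Write $\mathbf Q=(Q_t(d))_d$. Let $\mathcal O_t'$ be what the encoder knows just before the key slots of frame $t+1$.

*Step 1: probing does not help.* We claim that for every receipt $\omega$,

$$
\Pr(Q_t(d)=q,\ \omega\text{ valid for frame }t\,|\,\mathcal O_t')\le\nu_{t,d}(q). \tag{9}
$$

The only informative new observations are the challenge feedback $z$ and the data bit $b$. The triple $(\Theta_t,r_t,z)$ is independent of $(\mathcal O_t,\mathbf Q)$. The input in the data slot is determined by $(\mathcal O_t,z)$. By Bayes' rule,

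$$
\Pr(\mathbf Q=\mathbf q,\ \omega\text{ valid}\,|\,\mathcal O_t')
=\Pr(\mathbf Q=\mathbf q\,|\,\mathcal O_t)\,
\frac{\Pr(b,\ \omega\text{ valid}\,|\,\mathbf q,\mathcal O_t,z)}{\Pr(b\,|\,\mathcal O_t,z)} .
$$

It suffices to show that the ratio is at most 1.

- If $x=0$, or if $z$ is safe, then $b$ is a fair bit given $(\mathbf q,\mathcal O_t,z)$. In the second case this follows from (7). The ratio is then at most 1.
- If $x\ne0$ and $z$ is unsafe, then every receipt is valid with probability at most $1/2$ given $(\mathbf q,\mathcal O_t,z)$, by (7) and the fairness of $r_t$. Given also $(\Theta_t,r_t)$, each value of $b$ has probability in $[\frac13,\frac23]$. The ratio is at most $(\frac12\cdot\frac23)/\frac13=1$.

This proves (9).

*Step 2: key bits reveal nothing.* Write $\tau=\tau_{t+1}$ and $B_{t+1}=p_{t+1}\oplus f$, where $f_j=\mathbf 1\{\tau(q_j')=j\}$. Given $B_t$, the bit $f_j$ is a function of the current input and of

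$$
(\mathbf Q,\Theta_t,r_t,\rho_{t+1},\tau). \tag{10}
$$

Each key bit is masked by a fresh pad bit. It is therefore uniform given (10) and all earlier observations. So (10) has the same conditional law given $\mathcal O_{t+1}$ as given $\mathcal O_t'$.

Condition on $\mathcal O_{t+1}$. The inputs in the key slots are now constants, and $\tau$ is uniform and independent of $(q_1',\dots,q_m')$. Let $\nu_j'$ be the law of $q_j'$ restricted to $\mathcal Q$. If the letter in slot $j$ is *reset*, then $\nu_j'=\nu^\circ$. Otherwise (9) gives $\nu_j'\le\nu_{t,d}\Pi_\alpha$ for the offset $d$ and letter $\alpha$ used in that slot. In both cases $\operatorname{val}(\nu_j')\le\delta$.

*Step 3: altering or splicing keys does not help.* We have $Q_{t+1}(d)=q$ exactly when $f\oplus d$ is the unit vector at $\tau(q)$. The support of $f$ lies in $\tau(\mathcal Q)$.

If $d\ne0$, then $Q_{t+1}(d)\ne\bot$ forces the support of $d$ to lie in $\tau(\mathcal Q)$. So $\nu_{t+1,d}$ has total mass at most $|\mathcal Q|/m\le\delta$.

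If $d=0$, then $Q_{t+1}(0)=q$ forces $f_{\tau(q)}=1$, that is, $q'_{\tau(q)}=q$. Since $\tau(q)$ is uniform and independent of the $q_j'$,

$$
\nu_{t+1,0}\le\frac1m\sum_{j=1}^m\nu_j'.
$$

Monotonicity and convexity give $\operatorname{val}(\nu_{t+1,0})\le\delta$.

In frame 0 every letter is *reset*, so Steps 2 and 3 also prove the base case. ∎

Now expand $I(M;Y^N)$, given the frame boundaries, by the chain rule. The output of a start, key, challenge or padding slot is independent of the message and all earlier outputs, so these slots contribute nothing.

In a data slot the key passes with probability at most $\delta$. This follows from Lemma 8, since the challenge feedback is independent of $(\mathcal O_t,\mathbf Q)$. If the key does not pass, the bit is fair given the message and all earlier outputs and feedback. A data slot therefore contributes at most $\delta$ bits. By Fano's inequality,

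$$
C(1)\le\delta/\ell. \tag{11}
$$

For $\delta\le\epsilon\iota/2$, the bounds (8) and (11), with Lemma 7, prove part 1 of Theorem 2.

### E. Quantizers

Let $\mathcal Y^*$ be a largest cell, and take $y_0\in\mathcal Y^*$. Add a component $x'\in\mathcal Y^*$ to the input. A padding slot now outputs $x'$ if its key passes, and $y_0$ otherwise. The feedback is unchanged, so Lemma 8 still holds.

Suppose the value is at most $\delta$. An unsafe $z$ now implies $\Delta(\Theta_t)=0$. So the data bit is always fair given $(\mathbf Q,\mathcal O_t,z)$, and the encoder learns nothing about $\mathbf Q$ in the rest of the frame. Each padding output thus differs from $y_0$ with probability at most $\delta$. The other slots have density at most $\delta$. Hence

$$
\frac1NI(M;Y^N,S_0^N)\le\frac1NH(Y^N|S_0^N)\le\delta\log|\mathcal Y|+h_2(\delta)+\delta\log K .
$$

Suppose the value is 1. Use the encoder of Section VI-C with $a\ge1-\delta$, sending the key $B_t$ and i.i.d. uniform symbols $x_i'$ in padding slots. For all large $i$, $Y_i=x_i'$ with probability at least $1-2\delta$. By Fano's inequality and (6),

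$$
C(\Gamma)\ge\log K-h_2(2\delta)-2\delta\log K.
$$

Taking $\delta$ small proves part 2 of Theorem 2. ∎

### F. Failure of the strong converse

Use the channel of Section VI-B with $\delta<\iota/2$, and an automaton whose only accepting state is unreachable. Its value is 0, so (11) holds.

Fix a channel state $s$ at a start slot, and let both terminals assume that $S_0=s$. If they are right, the encoder knows a key for the accepting state and a valid receipt for the preceding frame. It can then use *hold* forever, as in Section VI-C. The data slots after the first form a memoryless channel of capacity at least $\iota$.

So every rate below $\iota/(\ell+1)$ is attained with probability of correct decoding at least $\pi(s)-o(1)$. Since $\iota/(\ell+1)>\delta/\ell$, the strong converse fails. This completes the proof of Theorem 1. ∎

## VII. Actions at the Decoder

We prove Theorem 3 by showing that $v=\bar v$. The terminals repeat a fixed probe until its outcome makes the initial state almost irrelevant. The decoder signals only when a probe fails, so a successful probe is not disturbed.

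Fix $\lambda$ and $\epsilon>0$, and let $\sigma$ be optimal from $s$.

*The probe.* Let $P_s$ and $P_\pi$ be the laws of $(U_i,W_i,Y_i)_{i\ge1}$ under $\sigma$, started from $s$ and from $\pi$. Since $P_s\le P_\pi/\pi(s)$, the density $D=dP_s/dP_\pi$ exists. Let $D_n$ be its conditional expectation under $P_\pi$ given $h=(U^n,W^n,Y^n)$. By martingale convergence, as in [25],

$$
\sum_hP_s(h)\,\|P_s(\cdot|h)-P_\pi(\cdot|h)\|_{\rm TV}=\tfrac12\mathsf E_\pi|D-D_n|\longrightarrow0.
$$

Fix $h=(u^n,w^n,y^n)$ with $P_s(h)>0$ for which this distance is at most $\epsilon$. Let $p>0$ be the probability of $y^n$ when $(u^n,w^n)$ is played from $\pi$. Choose $r$ with $(1-p)^r\le\epsilon$.

*The restart signal.* By (4), the decoder can send one bit by repeating $a_0$ or $a_1$, while the encoder compares the average of $\varphi(Z_i)$ with a threshold. By Chebyshev's inequality for martingales, the error probability tends to zero however the outputs are generated.

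Sending $\lceil\log(1/\epsilon)\rceil$ bits in this way gives at least $1/\epsilon$ action words of some length $l$, with disjoint decision sets and error probability at most $\epsilon/r$. When $\sigma$ is run from $\pi$ and conditioned on $h$, one of these sets contains $Z_{n+1}^{n+l}$ with probability at most $\epsilon$. Call it the *restart set*, and its word the *restart word*.

Finally, choose $g$ so that after $g$ idle slots the state law is within $\epsilon/r$ of $\pi$ in total variation, from any state.

*The scheme.* Let $k\ge l$. Draw $(U^{n+k},W^{n+k})$ once from $\sigma$, conditioned on $(u^n,w^n)$. Perform at most $r$ trials of the following form.

1. Both terminals idle for $g$ slots, and then follow their trees from the root for $n$ slots.
2. If the outputs were $y^n$, the decoder follows its tree for $k$ more slots and starts no further trial. Otherwise it sends the restart word.
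3. The encoder follows its tree for $l$ more slots. If the feedback in these slots lies in the restart set, it starts the next trial. Otherwise it follows its tree to depth $n+k$.

The terminals idle, at zero cost, for any time remaining up to $N=r(g+n+l)+k$. Let $\mathbf Y$ be the $k$ outputs after the first successful probe, or a constant if there is none. It is a function of $Y^N$.

*Analysis.* Compare this with an ideal system in which the state is redrawn from $\pi$ before each probe, and the encoder is told whether the probe succeeded. In the ideal system, given that some probe succeeds, $(U^{n+k},W^{n+k},\mathbf Y)$ has law $P_\pi(\cdot|h)$.

The two systems can be coupled to agree and to succeed, outside four events: a failure to couple the states, a missed restart, a false restart, and $r$ failed probes. Each has probability at most $\epsilon$. So the actual law of $(U^{n+k},W^{n+k},\mathbf Y)$ is within $5\epsilon$ of $P_s(\cdot|h)$.

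Two laws at total variation distance $\zeta$ are mixtures with a common component of weight $1-\zeta$. Their conditional entropies of $\mathbf Y$ therefore differ by at most $\zeta k\log|\mathcal Y|+1$. The cost in these $k$ slots is a function of $(W^{n+k},\mathbf Y)$, and the remaining cost does not grow with $k$. By (5), the scheme $\sigma'$ satisfies

$$
J_N(\sigma',\pi)\ge J_k[h]-5\epsilon k\big(2\log|\mathcal Y|+\lambda\max\Lambda\big)-O(1).
$$

Let $k\to\infty$ and apply Lemma 4. Then let $\epsilon\to0$. This gives $v=\bar v$, and Section IV-A completes the proof. ∎

## VIII. Example: Independent States

The channels of Section VI use long frames so that they work with every separating and concealing link. With a larger feedback alphabet, the states can be independent.

**Theorem 4.** *Let $K\ge2$ and $0<\epsilon<1$. There are a quantizer, a number $c\le\epsilon$, and a family of rational Markov channels with i.i.d. uniform states such that:*

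- *every channel has capacity $c$ without feedback and $\log K$ with perfect feedback;*
- *with the quantizer always on, its capacity is exactly $c$ or exactly $\log K$, and no algorithm decides which.*

*Proof.* Consider the $K$-ary channel that returns its input with probability $p$, and a uniform symbol otherwise. Fix a rational $p>0$ for which its capacity $c$ is at most $\epsilon$. Choose $\delta$ with $\delta\log K\le c$.

Take the automata of Section VI-A, adding an unreachable accepting state. Choose $m$ with $|\mathcal Q|/(m-1)\le\delta$. The states $S_i$ are i.i.d. uniform injections from $\mathcal Q\cup\{\bot\}$ to $\{1,\dots,m\}$.

An input consists of a letter $\alpha$, a key $\kappa\in\{1,\dots,m\}$, a $K$-ary symbol $x$, and a mode. Let $q=S_{i-1}^{-1}(\kappa)$, with $q=\bot$ if $\kappa$ has no preimage. Let $q_i$ be a random successor of $q$ under $\alpha$.

The output is $Y_i=(Z_i,\hat X_i)$ with $Z_i=S_i(q_i)$, and the quantizer returns $Z_i$. In the *plain* mode, $\hat X_i$ is the output of the $K$-ary channel above with input $x$. In the *keyed* mode, $\hat X_i=x$ if $q\in\mathcal Q_+$, and $\hat X_i$ is uniform otherwise.

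Since $S_i$ is fresh, $Z_i$ is uniform and independent of $(M,Y^{i-1},q,q_i,\hat X_i)$. For each of the three kinds of feedback, it follows that

$$
I(M;Y_i|Y^{i-1})\le c\Pr(\text{plain})+\Pr(\text{keyed},\,q\in\mathcal Q_+)\log K. \tag{12}
$$

*No feedback.* The key is independent of $S_{i-1}$, so $\Pr(q\in\mathcal Q_+|M)\le\delta$. By (12) the capacity is at most $c$, and the plain mode attains it.

*Perfect feedback.* An encoder that knows $S_0$ can enter an accepting state and hold it, using $\kappa=Z_{i-1}$ from the second slot on. So $\overline C(1)\ge\log K$. The identity link is not concealing, so Theorem 1 and (12) give capacity $\log K$.

*Quantized feedback, value 1.* The encoder uses $\kappa=Z_{i-1}$ with the letters *reset*, then a word accepted with probability near 1, then *hold*. With i.i.d. uniform data in the keyed mode, (6) gives rates approaching $\log K$.

*Quantized feedback, value at most $\delta$.* Given $(M,Z^i,q_i)$, the state $S_i$ is uniform among the injections with $S_i(q_i)=Z_i$. So the key $Z_i$ decodes to $q_i$, and any other key decodes into $\mathcal Q$ with probability at most $|\mathcal Q|/(m-1)\le\delta$. In the first slot every key obeys this bound.

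Also, observing $Z_i$ does not change the law of $q_i$. By induction, the law of the decoded state given $(M,Z^i)$, restricted to $\mathcal Q$, has $\operatorname{val}$ at most $\delta$. By (12) the capacity is $c$.

Lemma 7 completes the proof. ∎

**Note 2.** For a fixed input sequence, the output process of these channels is 1-dependent. With partial feedback, then, even the shortest channel memory does not make capacity computable.

## IX. Conclusion

We have determined which memoryless feedback links allow the capacity of stationary indecomposable FSCs without ISI to be computed, when the encoder uses the link always or under a budget. The exceptional links are those that are separating and concealing. They include every quantizer that is neither constant nor one-to-one. For these links no single-letter expression, dynamic program or sequence of bounds can yield the capacity of all such channels with a guaranteed error. For all other links, and for decoder actions satisfying (4), the bounds (3) and (6) converge to the capacity.

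Our proof gives a stopping rule but no rate of convergence. We have also not classified systems in which the encoder chooses among several different links.

## Appendix A. Proof of Lemma 1

Concatenate independently drawn strategies. Since there is no ISI, each starts from a state that has law $\pi$ and is independent of its trees. So expected costs add. By independence of the trees, the conditional mutual information is at least the sum of those of the parts.

This proves superadditivity. It also shows that the supremum in (6), which we call $\phi(\Gamma)$, is midpoint concave. Being nondecreasing, $\phi$ is concave and continuous for $\Gamma>0$.

A code defines a strategy in which $U$ is a function of $M$ and $W$ is fixed. Fano's inequality gives $C(\Gamma)\le\phi(\Gamma')$ for all $\Gamma'>\Gamma$. Hence $C(\Gamma)\le\phi(\Gamma)$.

For achievability, fix a strategy of depth $n$ with cost below $n\Gamma$, and let $R<R'<I(U^n;Y^n|W^n)/n$. For $k$ blocks, draw i.i.d. decoder trees $\mathbf W_j$. For each of $2^{knR}$ messages, draw encoder trees $\mathbf U_j$ conditionally independently given the $\mathbf W_j$. The decoder looks for a unique message with

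$$
\sum_{j=1}^k\log\frac{P(\mathbf U_j|\mathbf Y_j,\mathbf W_j)}{P(\mathbf U_j|\mathbf W_j)}>knR'.
$$

The states at block boundaries form an ergodic chain, and the blocks are conditionally independent given these states. So the true message meets the threshold with probability tending to one. By Markov's inequality, any other message meets it with probability at most $2^{-knR'}$.

The expected cost of a codeword is a sum of i.i.d. functions of $(\mathbf U_j,\mathbf W_j)$, so it is below $kn\Gamma$ with probability tending to one. Fix a good realization, and discard the codewords with excessive cost or error probability. This gives $C(\Gamma)=\phi(\Gamma)$.

Clearly $\phi(\Gamma)\le v(\lambda)+\lambda\Gamma$ for every $\lambda\ge0$. Conversely, let $\lambda\ge0$ be the slope of a supporting line of $\phi$ at $\Gamma$. A strategy with information $R$ and cost $\Gamma'$ per slot satisfies $R\le\phi(\Gamma'')$ for all $\Gamma''>\Gamma'$, and so $R\le\phi(\Gamma)+\lambda(\Gamma'-\Gamma)$. Hence $v(\lambda)+\lambda\Gamma\le\phi(\Gamma)$. ∎

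## Appendix B. The Strong Converse above $\overline C(1)$

With encoder actions, $V_n(\lambda)\ge V_n(0)-n\lambda$, so $\overline C(1)=\bar v(0)$. Let $R>R'>\bar v(0)$, and choose $n$ with $V_n(0)+\log|\mathcal S|<nR'$.

For each $s$, the channel from trees $u$ of depth $n$ to outputs $y^n$ has capacity at most $V_n(0)$. Its optimal output law $Q_s$ therefore satisfies $D(P(\cdot|u,s)\|Q_s)\le V_n(0)$ for all $u$ [3, Theorem 4.5.1]. The average $Q$ of the $Q_s$ satisfies

$$
D(P(\cdot|u,s)\|Q)\le V_n(0)+\log|\mathcal S|\qquad\text{for all }u,s.
$$

Take a code of rate $R$. Padding it by fewer than $n$ slots, which does not affect the asymptotic rate, we may assume that its length is $kn$. Let $\mathbf U_j$ be the subtree played in block $j$.

Define an auxiliary system in which the outputs $\mathbf Y_j$ are drawn from $Q$, independently of the past. The feedback and the final state of the block are then drawn from their true conditional law, or arbitrarily where it is undefined. In this system the outputs are independent of the message, so decoding is correct with probability at most $2^{-knR}$.

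The log-likelihood ratio of the true system to the auxiliary one is

$$
\sum_{j=1}^k\log\frac{P(\mathbf Y_j|\mathbf U_j,S_{(j-1)n})}{Q(\mathbf Y_j)} .
$$

Under the true law its terms are bounded, and their conditional means given the past are at most $V_n(0)+\log|\mathcal S|$. By Chebyshev's inequality, the sum exceeds $knR'$ with probability tending to zero. The true probability of correct decoding is therefore at most $o(1)+2^{kn(R'-R)}$, which tends to zero. ∎
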